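\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}

\title{Towers over elementary subgroups of toral relatively hyperbolic groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chlo\'e Perin proved that a torsion-free hyperbolic group is a tower over each of its
elementarily embedded subgroups, and Christopher Perez extended this to toral relatively
hyperbolic groups. We give a simpler proof of Perez's theorem. The relative shortening
argument, bending moves, shortening quotients and co-Hopf arguments are replaced by a
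choice of shortest pants decomposition and a linear bound on conjugators. The floors of
the tower come from a single lemma on maps of surfaces.
\end{abstract}

\section{Introduction}

The solution of Tarski's problem, by Sela \cite{Sela06} and by Kharlampovich and Myasnikov
\cite{KM06}, showed that the first-order theory of free groups is governed by
\emph{towers}. These are built by repeatedly attaching surfaces to a group so that the
result retracts onto what was there before. Towers also govern elementary embeddings. A
subgroup $H$ of $G$ is \emph{elementarily embedded}, written $H\preceq G$, if $H$ and $G$
satisfy the same first-order sentences with parameters in $H$.

\begin{thm}[{\cite[Theorem 1.2]{Perin11}}]
A torsion-free hyperbolic group is a tower over each of its elementarily embedded subgroups.
\end{thm}

Guirardel, Levitt and Sklinos \cite{GLS} gave a streamlined account of this theorem, and
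Perez \cite{Perez} carried it over to the following class.

\begin{dfn}
A finitely generated torsion-free group is \emph{toral relatively hyperbolic} if it is
hyperbolic relative to a finite family $P_1,\dots,P_m$ of finitely generated groups
representing its conjugacy classes of maximal non-cyclic abelian subgroups.
\end{dfn}

\begin{mthm}[Perez]
Let $G$ be toral relatively hyperbolic and let $H\preceq G$. Then $G$ is a tower over $H$.
The tower can be taken relative to $H$.
\end{mthm}

Perez adapts the shortening argument to sequences which fix $H$ in the limit. He then
controls bending moves, uses the finiteness of the set of maximal shortening quotients, and
finds a substitute for the co-Hopf property. Two different first-order sentences give
non-injective preretractions, and results of \cite{GLS} turn these into floors. Our proof
avoids these steps by making three changes.

First, we show at the outset that $H$ is a retract of $G$. Then $H$ has a hyperbolic
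relative Cayley graph whose balls are defined by formulas, and in $G$ these formulas still
define subsets of $H$.

Second, we do not ask for a preretraction with a kernel. We ask only that it send some
element which is not conjugate into $H$ to one which is. One family of sentences then
handles all free factors, and parabolic subgroups need no separate treatment.

Third, we never shorten an action on an $\R$-tree. We choose a shortest pants decomposition
of the JSJ surfaces and twist along it. After twisting, a homomorphism is at most a
constant times as long as its restrictions to the pieces, and we show that all the pieces
are elliptic in the limit.

\subsection*{Sources}
The outline, which passes from logic to preretractions to floors, is Perin's. The
definition of a floor is that of \cite{GLS}. Section \ref{floors} is a self-contained
reworking of arguments in \cite{Perin11,GLS,Perez}, with pinched curves replaced by a
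dichotomy in the spirit of Kneser's theorem on degrees of surface maps. Parts (2) and (3)
of Lemma \ref{logic} follow \cite{Perez}, and part (1) is a known use of equational
noetherianity (see \cite{MR14}). Linear bounds like Lemma \ref{conj} are well known (see
\cite{AB}). Choosing curves greedily is the idea behind Bers' constant. Proposition
\ref{bounded} plays the role of the shortening argument of Rips and Sela \cite{RS94}.

We quote the general facts (G1)--(G4) below, the JSJ decomposition, the construction and
structure of limit $\R$-trees, Skora's theorem, and classical surface topology. None of
these concerns towers or elementary embeddings. The known proofs of (G2) do use
shortening; \cite{Perez} relies on the same theory.

\subsection{Towers, splittings, and preretractions}\label{defs}

Throughout, $G$ is toral relatively hyperbolic and $H\preceq G$.
\begin{itemize}
\item[(G1)] $G$ is finitely presented, and its maximal abelian subgroups are finitely
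generated and malnormal \cite{Osin06,Groves05,Groves09}. Hence centralizers of non-trivial
elements are free abelian and roots are unique. A subgroup is abelian if it is virtually
abelian or has a non-trivial abelian normal subgroup.
\item[(G2)] Every system of equations over $G$ in finitely many variables is equivalent to
a finite subsystem \cite[Theorem 5.16]{Groves05}.
\item[(G3)] The Cayley graph of $G$ with respect to the union of a finite generating set
and the $P_j$ is hyperbolic, and $G$ acts on it acylindrically
\cite[Proposition 5.2]{Osin16}.
\item[(G4)] If $B\le G$ is non-abelian and $F$ is free of finite rank, then each
non-trivial element of $B*F$ survives under some retraction $B*F\to B$. This holds because
$B$ is torsion-free and acylindrically hyperbolic \cite[Corollary 1.7 and \S5.1]{HO16}.
\end{itemize}

A \emph{surface} is compact, connected and hyperbolic with geodesic boundary, and may be
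non-orientable. A \emph{curve} is a simple closed geodesic in the interior. The
\emph{exceptional} surfaces are the pair of pants, the twice-punctured projective plane
$N_{1,2}$, the once-punctured Klein bottle $N_{2,1}$, and the closed non-orientable surface
$N_3$ of genus three. Recall that a surface group is freely indecomposable relative to its
boundary subgroups.

\begin{dfn}
A vertex of a splitting is \emph{surface-type} if its group is $Q=\pi_1\Sigma$ and the
incident edges correspond bijectively to the components of $\partial\Sigma$, each carrying
the group of its component. A minimal splitting is \emph{centered} if it has such a vertex
and every edge joins it to one of $n\ge1$ other vertices, called \emph{exterior}. If
$Q\le L$, a homomorphism $Q\to L$ is \emph{boundary-preserving} if it is a conjugation on
each boundary subgroup.
\end{dfn}

\begin{dfn}
A group $L$ is a \emph{floor} over a subgroup $B$ in either of two cases:
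\begin{enumerate}
\item $L=B*\Z$;
\item $L$ has a centered splitting with non-exceptional surface, $B=B_1*\dots*B_n$ for
suitable conjugates $B_i$ of the exterior groups, and some retraction $r:L\to B$ has
$r(Q)$ non-abelian.
\end{enumerate}
The floor is \emph{relative to $H$} if $H\le B$ in the first case, and if $H\le B_1$ in
the second. A \emph{tower} over $K$ (relative to $H$) is a chain $G=G^0>\dots>G^l=K$, with
$l\ge0$, in which each group is a floor over the next (relative to $H$).
\end{dfn}

\begin{rmk}
In the second case no conjugate of $Q$ lies in $B$. Otherwise, being freely indecomposable
relative to its boundary, $Q$ would be conjugate into some $B_i$ and so would fix an edge.
Thus $B\ne L$, and $r|_Q$ is a boundary-preserving map with non-abelian image which is not
an isomorphism onto a conjugate of $Q$. So our floors are floors in the sense of
\cite{Perez}.
\end{rmk}

We show in Lemma \ref{logic} that $H$ is a retract of $G$, that it contains the
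centralizers of its non-trivial elements, and that it contains a conjugate of every
non-cyclic abelian subgroup. In particular $H=G$ if $G$ is abelian. Outside that lemma we
therefore assume that $G$, and hence $H$, is non-abelian.

\begin{dfn}
An element of $G$ is \emph{old} if it is conjugate into $H$, and \emph{new} otherwise. A
non-abelian retract $A$ of $G$ is \emph{admissible} in either of two cases:
\begin{enumerate}
\item $A$ contains $H$ and is freely indecomposable relative to it. We then set $H_A=H$.
\item $A$ is freely indecomposable, its only old element is $1$, and it is not the group of
a closed non-exceptional surface. We then set $H_A=1$.
\end{enumerate}
\end{dfn}

Since $A$ is a retract, it is finitely presented, and its old elements and non-cyclic
abelian subgroups are conjugate into $H_A$ within $A$.

\begin{thm}[{JSJ decomposition, \cite[Theorem 9.5]{GL17}}]\label{jsj}
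An admissible group $A$ has a finite minimal splitting $\Lambda_0$ relative to $H_A$, with
non-trivial abelian edge groups and finitely generated vertex groups, such that:
\begin{itemize}
\item[(J1)] Each edge joins a vertex whose group is maximal abelian in $A$ to a vertex with
non-abelian group. In the Bass--Serre tree, distinct edges at a non-abelian vertex have
trivially intersecting stabilizers.
\item[(J2)] Each vertex group is either \emph{rigid}, meaning elliptic in every abelian
splitting of $A$ relative to $H_A$, or is surface-type and not a pair of pants, in which
case it is called \emph{flexible}. Abelian vertex groups are rigid, and a non-trivial
$H_A$ lies in a rigid vertex group.
\end{itemize}
\end{thm}

This is the tree of cylinders of an abelian JSJ tree. Its abelian vertex groups are rigid
here because each is either conjugate into $H_A$ or a finite extension of an edge group.

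A \emph{pants system} is a maximal ordered family of disjoint curves in the flexible
surfaces. The \emph{active part} of a flexible surface is the whole surface if it is
non-exceptional. For the exceptional surfaces it is as follows.
\begin{itemize}
\item In $N_{1,2}$ it is empty.
\item In $N_{2,1}$ it is an annulus around the unique two-sided curve.
\item In $N_3$ it is the punctured torus complementary to the unique one-sided curve with
orientable complement.
\end{itemize}
We use two classical facts; see \cite{Sch82,Gen} for the exceptional surfaces. Every
two-sided curve lies in an active part, up to isotopy. There are finitely many pants
systems up to homeomorphisms supported in the interiors of the active parts.

Refine $\Lambda_0$ to a splitting $\Lambda$ by inserting a cyclic vertex on the two-sided
curve of each flexible $N_{2,1}$, and by cutting a flexible $N_3$ into its active part and
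a M\"obius band. Property (J1) still holds. The \emph{moving} vertices of $\Lambda$ are the
non-exceptional flexible vertices of $\Lambda_0$ and the new punctured torus, if there is
one. All other vertices are \emph{fixed}. By admissibility, each moving surface has
non-empty boundary. Its boundary subgroups lie in abelian, hence fixed, vertex groups.

\begin{dfn}
Two homomorphisms from $A$ to a group are \emph{related} if they agree up to conjugation on
each fixed vertex group of $\Lambda$, and both have non-abelian image on each moving vertex
group. A \emph{preretraction} is a homomorphism $A\to G$ related to the inclusion.
\end{dfn}

\subsection{Proof of the main theorem}

The theorem follows from two propositions, proved in \S\ref{floors} and \S\ref{final}.

\begin{prop}\label{A}
Let $G$ be a tower over $K$ relative to $H$, and suppose that $K$ is not a floor relative
to $H$. Let $K=A*K'$, where $A$ is admissible and $H$ lies in $A$ or in $K'$. Then every
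preretraction $A\to G$ sends new elements to new elements.
\end{prop}

\begin{prop}\label{B}
If an admissible group $A$ contains a new element, then some preretraction $A\to G$ sends a
new element to an old one.
\end{prop}

\begin{proof}[Proof of the Main Theorem]
Consider a chain of floors $G=G^0>G^1>\cdots$ relative to $H$. The endomorphisms of $G$
which factor through the retraction $G\to G^i$ are the solutions of a system of equations.
These solution sets decrease strictly, so the chain is finite by (G2). Hence $G$ is a tower
relative to $H$ over some $K$ which is not a floor relative to $H$.

Let $K=A_0*A_1*\dots*A_k$ be a Grushko decomposition relative to $H$, with $H\le A_0$. Let
$j\ge1$ and write $K=K'*A_j$. The group $A_j$ is not cyclic, since $K$ is not a floor. Its
only old element is $1$, since $K$ is a retract of $G$. It follows that $A_j$ is
non-abelian.

Suppose that $A_j$ is the group of a closed non-exceptional surface. Its relator can be
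written as $[a,b][c,d]\cdots$ or as $[a,b]c^2d^2\cdots$. Cutting the surface along $a$
gives a centered splitting of $K$ with exterior group $K'*\langle a\rangle$. Fix $h\ne1$ in
$H$. We retract $K$ onto $K'*\langle a\rangle$ by sending $c$ to $h$, sending $d$ to $1$ or
$h^{-1}$ respectively, and killing the other generators of $A_j$ apart from $a$. The image
of the central group contains $a$ and $h$, so $K$ is a floor. This is a contradiction.

Thus all of $A_0,\dots,A_k$ are admissible. By Propositions \ref{A} and \ref{B}, none of
them contains a new element. So $k=0$, and every element of $K$ is old. A retraction
$G\to H$ kills no non-trivial old element, so it is injective on $K$. Therefore $K=H$.
\end{proof}

\section{First-order logic}

\begin{lem}\label{logic}
\begin{enumerate}
\item[(1)] $H$ is a retract of $G$.
\item[(2)] If $1\ne h\in H$, then the centralizer $Z_G(h)$ lies in $H$.
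\item[(3)] Every non-cyclic abelian subgroup of $G$ is conjugate into $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write each $h\in H$ as a word $w_h$ in a finite generating tuple of $G$. Consider the
system consisting of the relations of $G$ and the equations $w_h(\bar x)=h$ for $h\in H$.
By (G2) it is equivalent to a finite subsystem. This subsystem has a solution in $G$, hence
one in $H$. That solution defines a retraction.

(2) By (1), $Z_H(h)$ is a direct factor of the free abelian group $Z_G(h)$. The index of
the subgroup of squares in the centralizer of $h$ is first-order, so the two groups have
the same rank.

(3) There are non-trivial $h_1,\dots,h_m\in G$ such that the squares have index greater
than $2$ in each $Z_G(h_j)$, and no conjugate of $h_i$ commutes with $h_j$ for $i\ne j$.
This condition is first-order, so the $h_j$ can be chosen in $H$. Their centralizers
represent all classes of maximal non-cyclic abelian subgroups, and they lie in $H$ by (2).
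\end{proof}

From now on $P_j=Z_G(h_j)\le H$. Fix a finite symmetric generating set $U$ of $H$, and let
$X$ be the Cayley graph of $H$ with respect to $U\cup P_1\cup\dots\cup P_m$. We can extend
$U$ to a finite generating set of $G$ using elements killed by a retraction $G\to H$. This
retraction then maps the graph in (G3) onto $X$ without increasing distances. So $X$ embeds
isometrically in that graph. Hence $X$ has $\delta$-slim triangles for some $\delta$, and
$H$ acts on it acylindrically.

Write $|g|$ for word length in $X$, and $\|g\|$ for the least length of a conjugate of $g$
in $H$. If $V$ is a group with a chosen finite generating set and $f:V\to H$ is a
homomorphism, put
\[
\|f\|_V=\min_{t\in H}\ \max_{v}\ |t^{-1}f(v)t|,
\]
where $v$ runs over the generators.

Let $\beta_n(x)$ be the formula, with parameters in $H$, which says that $x$ is conjugate
to a product of at most $n$ elements, each of which belongs to $U$ or commutes with some
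$h_j$. The definitions and Lemma \ref{logic}(2) give the following.

\begin{lem}\label{balls}
In $H$, the formula $\beta_n(g)$ holds if and only if $\|g\|\le n$. In $G$, it holds only
for old elements.
\end{lem}

\section{Limit actions on $\R$-trees}

Let $A$ be admissible. Limits are taken along a non-principal ultrafilter. We recall
Serre's lemma: a finitely generated group acting on an $\R$-tree is elliptic if its
generators and their pairwise products are.

\begin{thm}[{\cite[\S4, in particular Lemma 4.7]{GH19}}]\label{limit}
Let $g_n:A\to H$ be homomorphisms with $\mu_n=\|g_n\|_A\to\infty$, such that each
non-trivial element is killed by only finitely many $g_n$. Then the actions on $X$,
rescaled by $1/\mu_n$, yield a minimal non-trivial action of $A$ on an $\R$-tree $T$ with
the following properties.
\begin{enumerate}
\item[(1)] The translation length of $a\in A$ is $\ell(a)=\lim\|g_n(a)\|/\mu_n$. If a
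finitely generated subgroup $V$ is elliptic, then $\lim\|g_n\|_V/\mu_n=0$.
\item[(2)] Arc stabilizers are abelian and tripod stabilizers are trivial. An arc with
non-trivial stabilizer has the same stabilizer as each of its subarcs.
\end{enumerate}
\end{thm}

The finite groups allowed in \cite{GH19} are trivial here, since $A$ is torsion-free.

\begin{lem}\label{rigid}
If $H_A$ is elliptic in $T$, then so is every rigid vertex group of $\Lambda_0$.
\end{lem}

\begin{proof}
Since $A$ is freely indecomposable relative to $H_A$, property (2) lets us apply the
structure theorem \cite[Theorem 5.1]{Gui08}. It gives an invariant family of closed
subtrees $Y$, any two meeting in at most one point, such that every arc of $T$ is covered
by finitely many of them. Each $Y$ is of one of three kinds:
\begin{itemize}
\item a segment;
\item a line on which its stabilizer has dense orbits;
\item the tree dual to an arational measured foliation on a surface $S$, with stabilizer
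$\pi_1S$.
\end{itemize}
In the last case, the elements of $\pi_1S$ fixing a point are the peripheral ones.

The stabilizer of a segment or a line is abelian by (G1). If orbits in the line were dense,
the stabilizer would be non-cyclic, hence conjugate into $H_A$, hence elliptic. So lines do
not occur.

Consider the simplicial tree whose vertices are the subtrees $Y$ and their intersection
points, with edges given by inclusion. It is an abelian splitting of $A$ relative to $H_A$.
A rigid group $R$ therefore fixes a point of $T$ or preserves some $Y$. If $Y$ is a
segment, then $R$ fixes its midpoint. Otherwise $R\le\pi_1S$. Each curve of $S$ defines an
abelian splitting of $A$ relative to $H_A$, so no element of $R$ crosses a curve. The
curves fill $S$, so every element of $R$ is peripheral. By Serre's lemma $R$ is elliptic.
\end{proof}

\begin{lem}\label{short}
Let $S$ be a surface other than a pair of pants. Suppose that $\pi_1S$ acts on an $\R$-tree
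with cyclic arc stabilizers and elliptic boundary subgroups. Then for every
$\varepsilon>0$ some curve of $S$ has translation length less than $\varepsilon$.
\end{lem}

\begin{proof}
We may assume that there is no global fixed point. By Skora's theorem \cite{Sko96}, the
minimal subtree is dual to a measured geodesic lamination $\lambda$ in the interior of $S$.
(For non-orientable $S$, the lamination on the orientation cover is unique and so
descends.) A closed leaf has translation length $0$, so assume that there is none.

Take a very short geodesic transversal $I$ of measure less than $\varepsilon$, and a
half-leaf starting at an interior point $x_0$ of $I$. Its successive crossings
$x_0,x_1,\dots$ of $I$ accumulate at $x_0$, so they are not monotone along $I$. Choose $k$
so that $x_{k+1}$ is not between $x_k$ and $x_{k+2}$. At two of these three points the leaf
crosses $I$ in the same direction. The leaf segment and the subarc of $I$ between those two
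points form a simple loop of measure less than $\varepsilon$. Since $I$ is very short, this
loop is homotopic to a closed geodesic close to $\lambda$, hence in the interior of $S$.
The underlying curve is the one we want.
\end{proof}

\section{Twisting and shortest pants decompositions}

\begin{lem}\label{conj}
There is a constant $C$ such that for all $g,t\in H$ with $g\ne1$, some $k\in\Z$ satisfies
$|g^kt|\le C\max\{|g|,|t^{-1}gt|\}$.
\end{lem}

\begin{proof}
Let $D\ge1$ be the maximum on the right. We may assume that $t$ is shortest in the coset
$\langle g\rangle t$. By acylindricity there are $R$ and $N$ such that, for any two points
at distance at least $R$, at most $N$ elements move both of them by at most $4\delta$.

Let $u=g^k$ with $0\le k\le N$. Then $u$ moves the vertices $1$ and $t$ by at most $ND$.
Let $z$ be a point of a geodesic $[1,t]$ at distance more than $ND+2\delta$ from both ends.
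Quadrilaterals are $2\delta$-slim, so $d(z,uz')\le2\delta$ for some $z'\in[1,t]$. By the
minimality of $t$,
\begin{align*}
d(1,t)&\le d(1,ut)\le d(1,z)+2\delta+d(z',t),\\
d(1,t)&\le d(u,t)\le d(1,z')+2\delta+d(z,t).
\end{align*}
Hence $d(z,z')\le2\delta$, and so $d(z,uz)\le4\delta$. The $N+1$ elements $u$ are distinct,
so no two such points $z$ are at distance $R$. Thus $|t|\le2(ND+2\delta)+R$.
\end{proof}

\begin{lem}\label{twist}
Let $\Delta$ be a finite splitting of $A$ with finitely generated vertex groups and abelian
edge groups, and choose an element $c_e\ne1$ in each edge group. There is a constant
$C_\Delta$ with the following property. Every $f:A\to H$ which kills no $c_e$ agrees, up to
conjugation on each vertex group $V$, with a homomorphism $f'$ such that
\[
\|f'\|_A\le C_\Delta\max_V\|f\|_V.
\]
\end{lem}

\begin{proof}
Let $D$ be the maximum on the right. Replace each $f|_V$ by a conjugate $f_V$ which sends
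the generators of $V$ to elements of length at most $D$. Let $e$ be an edge, and let $i$
and $i'$ be the embeddings of its group in the adjacent groups $V$ and $V'$. Then
$f_{V'}i'=t_e^{-1}(f_Vi)t_e$ for some $t_e\in H$.

Both $g=f_Vi(c_e)$ and $t_e^{-1}gt_e$ have length $O(D)$. Since $g$ commutes with the image
of $f_Vi$, we may replace $t_e$ by any $g^kt_e$. By Lemma \ref{conj} we may therefore
assume that $|t_e|=O(D)$. The maps $f_V$ and the elements $t_e$ define $f'$, and each
generator of $A$ is a fixed word in the edges and the generators of the vertex groups.
\end{proof}

\begin{prop}\label{bounded}
Let $A$ be admissible and contain a new element. Let $f_n:A\to H$ be homomorphisms which
are the identity on $H_A$ and have non-abelian image on each moving vertex group. Let
$\cR_n$ be the set of homomorphisms $A\to H$ related to $f_n$. Then for some new $a\in A$,
the sequence $\min_{f\in\cR_n}\|f(a)\|$ does not tend to infinity.
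\end{prop}

\begin{proof}
Suppose that it tends to infinity for every new $a$. Every member of $\cR_n$ is a
conjugation on $H_A$, so it kills no non-trivial old element. Thus for each $a\ne1$ and all
large $n$, no member of $\cR_n$ kills $a$.

\emph{Choosing the curves.} Choose $g_n\in\cR_n$ and a pants system
$(\gamma_1,\dots,\gamma_k)$ so that the sequence of integers
\[
\bigl(\|g_n(\gamma_1)\|,\dots,\|g_n(\gamma_k)\|\bigr)
\]
is lexicographically least among all such choices. A homeomorphism supported in the active
parts induces an automorphism of $A$ which is a conjugation on each fixed vertex group and
preserves each moving one up to conjugacy. Precomposing with it preserves $\cR_n$. After
doing so and passing to a subsequence, we may assume that the pants system is independent
of $n$.

\emph{Twisting.} Let $\Delta$ be the refinement of $\Lambda_0$ along the two-sided
$\gamma_i$ and along the boundaries of M\"obius bands around the one-sided $\gamma_i$. Its
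vertex groups are the rigid groups of $\Lambda_0$, groups of pairs of pants, and the cyclic
groups of the one-sided $\gamma_i$. For large $n$, Lemma \ref{twist} gives $g_n'$ which
agrees with $g_n$ up to conjugation on each vertex group $V$ of $\Delta$ and satisfies
\begin{equation}\label{linear}
\mu_n:=\|g_n'\|_A\le C_\Delta\max_V\|g_n'\|_V.
\end{equation}

We check that $g_n'\in\cR_n$ for large $n$. Let $W$ be the group of a component obtained by
cutting the flexible surfaces along the two-sided $\gamma_i$ only. It is generated by a
pants group of $\Delta$ and square roots of some of its elements. Roots are unique in $H$,
so $g_n'$ and $g_n$ agree up to conjugation on $W$. The two-sided $\gamma_i$ lie in the
active parts. Hence each fixed vertex group of $\Lambda$ is rigid or conjugate into some
$W$, and each moving vertex group contains two non-commuting elements of a conjugate of
some $W$. For large $n$ their commutator survives under $g_n$, and hence under $g_n'$. So
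$g_n'\in\cR_n$.

\emph{Passing to the limit.} Since $A$ has a new element, $\mu_n\to\infty$. Let $T$ be the
tree which Theorem \ref{limit} associates to $(g_n')$. For $h\in H_A$ we have
$\|g_n'(h)\|=\|h\|$, so $H_A$ is elliptic in $T$ by Serre's lemma. By Lemma \ref{rigid} the
rigid groups are elliptic, and hence so are the boundary subgroups of the flexible
surfaces.

Suppose that some $\gamma_i$ is not elliptic, and take $i$ least. Cut along
$\gamma_1,\dots,\gamma_{i-1}$, and let $S$ be the component containing $\gamma_i$. Its
boundary subgroups are elliptic, so Lemma \ref{short} gives a curve $\gamma$ in $S$ with
$\ell(\gamma)<\ell(\gamma_i)$. Then $\|g_n'(\gamma)\|<\|g_n'(\gamma_i)\|$ for some large
$n$, while $\|g_n'(\gamma_j)\|=\|g_n(\gamma_j)\|$ for all $j$. The map $g_n'$, together
with any pants system beginning $\gamma_1,\dots,\gamma_{i-1},\gamma$, contradicts the
minimality of our choice.

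So every $\gamma_i$ is elliptic. By Serre's lemma the pants groups are elliptic too, and
thus every vertex group $V$ of $\Delta$ is elliptic. Then $\lim\|g_n'\|_V/\mu_n=0$ for all
$V$, which contradicts \eqref{linear}.
\end{proof}

\section{Floors from preretractions}\label{floors}

The first lemma says that a map from a surface to a centered splitting can be pushed off
the interior of the central surface, unless it covers that surface.

\begin{lem}\label{surface}
Let $L$ have a centered splitting with central group $Q_0=\pi_1\Sigma_0$, and let
$B_1,\dots,B_n$ be conjugates of the exterior groups. There are a free group $F$ of finite
rank and a homomorphism
\[
\pi:\hat L=B_1*\dots*B_n*F\longrightarrow L,
\]
which is a conjugation on each $B_i$, with the following property. Let $\Sigma$ be a
surface with boundary. Suppose that $q:\pi_1\Sigma\to L$ sends the class $c$ of each
boundary component to a conjugate of an element $b_c\in\bigcup B_i$. Then one of the
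following holds.
\begin{itemize}
\item[(a)] $q=\pi\hat q$ for some $\hat q:\pi_1\Sigma\to\hat L$ which sends each $c$ to a
conjugate of $b_c$.
\item[(b)] There is a connected compact subsurface $\Sigma'$ of the interior of $\Sigma$,
with no null-homotopic boundary component, such that a conjugate of $q$ maps
$\pi_1\Sigma'$ onto a finite-index subgroup of $Q_0$ and maps its boundary subgroups into
those of $Q_0$.
\end{itemize}
\end{lem}

\begin{proof}
Realize $L$ as the fundamental group of a space $M$, made of $\Sigma_0$ joined by annuli to
complexes $M_i$ with fundamental groups $B_i$. Triangulate $\Sigma_0$, and let
$\hat M\subset M$ be the complement of the open triangles. Then $\pi_1\hat M$ has the form
$\hat L$, and the inclusion induces $\pi$.

Represent $q$ by a map $\phi:\Sigma\to M$ which sends each boundary component to a loop
representing $b_c$ in the appropriate $M_i$. Choose $\phi$ transverse to $\partial\Sigma_0$
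and with as few circles as possible in $\phi^{-1}(\partial\Sigma_0)$. No such circle bounds
a disc. Indeed, the components of $\partial\Sigma_0$ are $\pi_1$-injective, so we could
redefine $\phi$ on the disc and remove the circle without changing $q$.

Suppose that (b) fails, and let $\Sigma'$ be a component of $\phi^{-1}(\Sigma_0)$. Then
$\phi|_{\Sigma'}$ lifts to a connected infinite-sheeted cover of $\Sigma_0$, where its
image meets finitely many triangles. Any non-empty finite set of triangles in this cover
contains one which shares an edge with a triangle outside the set. So we can collapse the
triangles one at a time through interior edges. This homotopes $\phi|_{\Sigma'}$ into the
$1$-skeleton, relative to $\partial\Sigma'$. Doing so for every $\Sigma'$ moves $\phi$ into
$\hat M$, which gives (a).
\end{proof}

\begin{lem}\label{floor}
Let $K\le G$ have a centered splitting with non-exceptional central group $Q=\pi_1\Sigma$
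and with $H$ in an exterior group $B_1$. Let $q:Q\to K$ be boundary-preserving with
non-abelian image. Then either $q$ is an isomorphism onto a conjugate of $Q$, or $K$ is a
floor relative to $H$.
\end{lem}

\begin{proof}
Apply Lemma \ref{surface} with $\Sigma_0=\Sigma$ and with $b_c$ a conjugate of $c$.

Suppose that (b) holds. After conjugating, $q(\pi_1\Sigma')$ has finite index $d$ in $Q$.
No component of $\Sigma\setminus\Sigma'$ is a disc, so comparing ranks of free groups gives
\[
1-d\chi(\Sigma)\le1-\chi(\Sigma')\le1-\chi(\Sigma).
\]
Hence $d=1$, the map $q:\pi_1\Sigma'\to Q$ is an isomorphism, and $\Sigma\setminus\Sigma'$
consists of annuli and M\"obius bands. Cap the boundaries of $\Sigma'$ and $\Sigma$ with
discs. Then $q$ induces a surjection on the first homology mod $2$ of the resulting closed
surfaces. As $\chi(\Sigma')=\chi(\Sigma)$, it follows that $\Sigma'$ has at most as many
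boundary components as $\Sigma$. Each component of $\partial\Sigma$ is joined to
$\partial\Sigma'$ by a complementary annulus, so these annuli make up the whole complement.
Thus $\pi_1\Sigma'=Q$, and $q$ is an isomorphism onto $Q$.

Suppose that (a) holds. Then $\hat q$ extends to a homomorphism $K\to B_1*\dots*B_n*F$
which is a conjugation on each $B_i$. Compose it with a retraction onto the abstract free
product $B_1*\dots*B_n$, and call the result $\theta$.

If $n=1$, use (G4) to choose this retraction so that $\theta(Q)$ is non-abelian. Up to
conjugation, $\theta$ is then a retraction of $K$ onto $B_1$, as required.

If $n\ge2$, note that $\theta(K)$ contains the conjugate $\theta(B_i)$ of each free factor.
The Kurosh subgroup theorem gives
\[
\theta(K)=\theta(B_1')*\dots*\theta(B_n')*J
\]
for some subgroup $J$ and some conjugates $B_i'$ of the $B_i$ in $K$. We may take
$B_1'=B_1$. Since $\theta$ is injective on each $B_i'$, these groups generate their free
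product $B$, and $\theta$ is injective on $B$. Killing $J$ therefore gives a retraction
$r:K\to B$. The group $r(Q)$ meets conjugates of both $B_1'$ and $B_2'$ non-trivially, so
it is non-abelian.
\end{proof}

\begin{lem}\label{auto}
Let $A$ be admissible. If an endomorphism $\alpha$ of $A$ maps each vertex group of
$\Lambda$ isomorphically onto a conjugate of itself, then $\alpha$ is an automorphism.
\end{lem}

\begin{proof}
By (J1), a vertex of the Bass--Serre tree is determined by its stabilizer. Also, an abelian
and a non-abelian vertex are adjacent exactly when their stabilizers meet non-trivially. So
the rule $\alpha(A_v)=A_{\psi(v)}$ defines an $\alpha$-equivariant simplicial map $\psi$ of
the tree, which preserves each orbit of vertices.

The edges at a non-abelian vertex $v$ carry distinct maximal abelian subgroups of $A_v$.
Hence $\alpha(A_e)=A_{\psi(e)}$ for each such edge, and $\psi$ is injective on these edges.
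As $\alpha(A_v)=A_{\psi(v)}$, it is also injective on their $A_v$-orbits. Thus $\psi$
induces an injective, hence bijective, self-map of the finite graph underlying $\Lambda$.
Since $\alpha$ is bijective on all vertex and edge stabilizers, it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{A}]
Let $G=G^0>\dots>G^l=K$ be the tower, and let $\rho:G\to K$ be the composite of its
retractions. Fix a moving vertex group $Q$ of $\Lambda$. We prove the following by downward
induction on $i$.
\begin{quote}
If $q:Q\to G^i$ is boundary-preserving with non-abelian image, then $\rho q$ is an
isomorphism onto a conjugate of $Q$ in $K$.
\end{quote}

For $i=l$, collapse the edges of $\Lambda$ not incident to $Q$, and add the free factor
$K'$ to an exterior group. This gives a centered splitting of $K$ with $H$ in an exterior
group, and the claim follows from Lemma \ref{floor}.

Now let $i<l$, and let $r:G^i\to B=G^{i+1}$ be the retraction. By induction it suffices to
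show that $rq(Q)$ is non-abelian. Suppose that it is abelian. We first lift $q$ to a
boundary-preserving map $\hat q:Q\to B*F$, with $F$ free.

If $G^i=B*\Z$, take $\hat q=q$, and put $B_1=B$ and $\pi=\mathrm{id}$. Otherwise
$B=B_1*\dots*B_n$ with $H\le B_1$. Since $A$ is admissible, it is conjugate in $B$ into
some $B_j$, so Lemma \ref{surface} applies. In case (b), a finite-index subgroup of the
image under $r$ of the central group would be abelian. By (G1), this contradicts the
definition of a floor. So (a) holds and provides $\hat q$.

The image of $\hat q$ is non-abelian. By (G4), it remains so after composing with a
suitable retraction $\eta:B*F\to B$. By induction $\eta\hat q$ is injective, so $\hat q$ is
injective. Since $Q$ is freely indecomposable relative to its boundary, $\hat q(Q)$ is
conjugate into some $B_j$. Then $q(Q)=\pi\hat q(Q)$ is conjugate into $B$, so $r$ is
injective on it. This contradiction completes the induction.

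Finally, let $p:A\to G$ be a preretraction. Let $\alpha:A\to A$ be the composite of
$\rho p$ with the retraction $K\to A$ which kills $K'$. Then $\alpha$ is a conjugation on
each fixed vertex group, and in particular on $H_A$. By the claim for $i=0$, it maps each
moving vertex group isomorphically onto a conjugate. So $\alpha$ is an automorphism, by
Lemma \ref{auto}. If $p(a)$ is old, then $\alpha(a)$ is conjugate into $H_A$, and hence so
is $a$.
\end{proof}

\section{Preretractions from elementary embeddings}\label{final}

\begin{proof}[Proof of Proposition \ref{B}]
Suppose that every preretraction $A\to G$ sends new elements to new elements. List the new
elements of $A$ as $a_1,a_2,\dots$. Since $A$ is finitely presented, a homomorphism from
$A$ is a tuple satisfying finitely many equations. Being related is a first-order condition
on two such tuples, because the vertex groups of $\Lambda$ are finitely generated. The
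group $H_A$ is finitely generated too. So for each $n$ the following is a first-order
sentence with parameters in $H$.
\begin{quote}
There is a homomorphism $f$ from $A$ which is the identity on $H_A$ and has non-abelian
image on each moving vertex group, and such that every $f'$ related to $f$ satisfies
$\neg\beta_n(f'(a_i))$ for all $i\le n$.
\end{quote}
By Lemma \ref{balls}, the inclusion $A\to G$ shows that this sentence holds in $G$. It
therefore holds in $H$, with some witness $f_n:A\to H$. By Lemma \ref{balls} again, every
$f':A\to H$ related to $f_n$ has $\|f'(a_i)\|>n$ for all $i\le n$. This contradicts
Proposition \ref{bounded}.
\end{proof}

\end{document}
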